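\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\eps{\varepsilon}
\DeclareMathOperator{\logit}{logit}

\begin{document}
\title{The optimal speed of sequential social learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Rational agents decide in turn whether to adopt an innovation whose
  value is an unknown real number. Each has a private signal and sees
  something of the earlier decisions. We ask how fast they can learn,
  over all ways of arranging what they see. If signals were public,
  the first $T$ agents would lose a total of order $\log T$ relative
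  to full information. We show that with Gaussian signals and a public
  history of actions they lose order $T/\log T$. Our main result is
  that the smallest achievable loss is of order $\log^2 T$, for a
  broad class of bounded and unbounded signals: a suitable network
  attains it, and no network or disclosure policy does
  better. Moreover, a simple word-of-mouth scheme, in which every
  agent after a small seed sees just two random recent actions, loses
  at most order $\log^3 T$. Selfish agents can thus learn from
  binary actions almost as fast as from signals.
\end{abstract}

\maketitle

\section{Introduction}

People who watch each other's choices learn much less than they
collectively know. When private signals are bounded, they may herd on
the wrong action forever~\cite{banerjee,bhw}. When signals are
unbounded they eventually choose correctly~\cite{ss2000}, but this can
take very long. Hann-Caruthers, Martynov and Tamuz~\cite{hmt} show
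that, with two states and Gaussian signals, the evidence contained in
$t$ actions grows like $\sqrt{\log t}$, while that contained in $t$
signals grows like $t$. The cause appears to be very general: an agent
who has learned a lot from others has little reason to use her own
signal, and so adds little to what is known.

Is slow learning, then, an unavoidable cost of observing actions
rather than signals? Or is it specific to the assumption that everyone
sees everyone? To answer this one has to find the best speed that
rational agents can reach, over all ways of arranging who observes
what.

We study agents who each choose once whether to adopt an
innovation. Its value $\theta$ is a real number, and adoption is
correct when $\theta>0$. Allowing a continuum of values matters for
our question. With only two states, a small group of agents who act in
isolation can settle the matter for everybody else. With a continuum
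there are always close calls left to resolve, and society keeps
improving only if well informed agents keep using their signals.

We measure the speed of learning by the expected utility that agents
lose by not knowing $\theta$. If all signals were public, the loss of
agent $t$ would be of order $1/t$, and the total loss of the first $T$
agents would be of order $\log T$.

We first calculate the speed in the classical case, where each agent
sees all past actions. With Gaussian signals the loss of agent $t$ is
of order $1/\log t$. Thus $t$ actions are worth about $\log t$
signals, and the total loss is of order $T/\log T$.

Our main finding is that nearly all of this loss can be avoided. The
smallest total loss that can be achieved is of order $\log^2T$. The
lower bound holds for every network, every sampling scheme, and every
mediator who watches the actions and decides what to tell each
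agent. The upper bound needs no mediator, transfers or altruism. It is
attained by a random network that is laid out before anyone acts. Both
bounds hold for bounded as well as unbounded signals.

The optimal network is tuned to the prior and to the signal
distribution. We next show that a natural scheme, which needs no such
tuning, is within one more logarithm of the optimum. After a seed of
order $\log^2T$ agents, each agent sees the actions of two people drawn
at random from the recent past. The loss of agent $t$ is then at most
of order $\log^2 T/t$. For the last agent, two actions are worth at
least order $T/\log^2T$ signals. She is far better informed than she
would be in a society where the whole history is public.

The reason is that disagreement is allowed to survive. An agent who
sees two opposite actions infers that the decision is a close one, and
turns to her own signal. When the decision is in fact close,
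disagreement stays common, and a constant share of the agents reveal
new information. When it is not close, disagreement dies out. So
agents experiment in just those states in which mistakes are cheap and
more information is needed.

\subsection{Related literature}

The closest papers study two states. Besides~\cite{hmt}, Rosenberg and
Vieille~\cite{rv} characterize when the expected number of mistakes is
finite, and ask whether a different disclosure of past actions can make
it so. Brandl, Huang and Jain~\cite{bhj} show that it cannot, for
signals with regular tails, a class that excludes the Gaussian. Our
lower bound gives the same answer, with a rate, for Gaussian signals
(Proposition~\ref{prop:two}). Peres, R\'acz, Sly and Stuhl~\cite{prss}
find the optimal rate for binary signals when some agents ignore
their predecessors, and Lobel, Acemoglu, Dahleh and
Ozdaglar~\cite{lado} bound the rate when each agent sees one
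action. For general state spaces, Kartik, Lee, Liu and
Rappoport~\cite{kllr} characterize when learning occurs, and leave its
speed open. Golub and Sadler~\cite{gs} point to rates of learning in
networks as a gap in the literature.

Slow learning has also been found with noisy market
prices~\cite{vives}, with overlapping sources of
information~\cite{dh}, and with long-lived
agents~\cite{hmst,hst,brandl}. Each of these papers describes a setting
in which almost all private information is lost.

Several of our ideas have antecedents. Sgroi~\cite{sgroi} studies the
benefit of isolating the first agents. Acemoglu, Dahleh, Lobel and
Ozdaglar~\cite{adlo}, whose network model we use, obtain learning with
bounded signals from agents whose observations are never
conclusive. Banerjee and Fudenberg~\cite{bf} show, with two states and
a continuum of agents, that samples of size two can suffice for
learning. From~\cite{bf,adlo} we take the improvement principle, which
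compares an agent to one who imitates except in specified
cases. Our word-of-mouth scheme is an instance of the recursive
sampling of Smith and S{\o}rensen~\cite{ss2020}, and the risk it runs
of settling on the wrong action resembles that of the bandit algorithm
in~\cite{lpt}.

The lower bound adapts the change of measure argument of Lai and
Robbins~\cite{lr}, and the order $\log^2T$ is that of the Bayesian
regret in bandit problems~\cite{lai}. In bandit models where outcomes
are observed, Kremer, Mansour and Perry~\cite{kmp} use a mediator to
make agents willing to explore, and Immorlica, Mao, Slivkins and
Wu~\cite{imsw} use a fixed layered network of frequentist agents. Our
agents are Bayesian and see only actions.

\section{Model}

The state $\theta\in[-1,1]$ has a prior density $\pi$ that is bounded
above and bounded away from zero. Agents $t=1,2,\ldots$ act in
order. Agent $t$ either adopts ($a_t=1$) or rejects ($a_t=0$), and her
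utility is $\theta a_t$.\footnote{A utility $u(\theta)a_t$, with
  $u(\theta)/\theta$ between two positive constants, reduces to this
  one by reweighting the prior.} We write $\PP_\theta$ and
$\EE_\theta$ for probability and expectation in state $\theta$.

Each agent has a private signal $s_t$ with values in a subset of
$\R$. Given $\theta$, the signals are i.i.d., with a positive density
$f_\theta$ with respect to a fixed measure. Agent $t$ also receives an
observation $o_t$, which is a function of $a_1,\ldots,a_{t-1}$ and of
a randomization device $\omega$ that is independent of the state and
the signals. These functions, together with the law of $\omega$, form
the {\em observation structure}, which is commonly known. Agent $t$
adopts if and only if
\begin{align*}
  \EE[\theta\mid o_t,s_t]>0.
\end{align*}

A {\em network}, as in~\cite{adlo}, is an observation structure in
which agent $t$ sees a set $B_t\subseteq\{1,\ldots,t-1\}$ and the
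action of each of its members. The sets $B_t$ may be random, but are
independent of each other, of the state and of the signals. In the
{\em complete network} $B_t=\{1,\ldots,t-1\}$. An agent who observes
nothing is {\em isolated}.

We assume the following throughout.
\begin{enumerate}
\item[(R1)] If $\theta>\theta'$ then $f_\theta/f_{\theta'}$ is
  non-decreasing.
\item[(R2)] The map $\theta\mapsto f_\theta\in L^1$ is twice
  continuously differentiable, and its derivative at $0$ is not zero.
\item[(R3)] There is a $\kappa$ such that
  $\EE_{\theta'}[(f_\theta/f_{\theta'})^q]\leq
  \ee^{\kappa q^2(\theta-\theta')^2}$ for all $\theta,\theta'$ and all
  $q\geq2$.
\item[(R4)] An isolated agent takes each action with positive
  probability.
\end{enumerate}
All four hold for {\em Gaussian signals}, for which $s_t$ is Normal
with mean $\theta$ and variance $\sigma^2$. By Hoeffding's lemma, (R3)
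also holds whenever $\partial_\theta\log f_\theta$ is bounded. So
(R1)--(R3) cover additive logistic noise, and binary signals with
$\PP_\theta(s_t=1)=1/2+\theta/4$. Without (R4) no action would ever be
informative.

A {\em mistake} is an adoption when $\theta<0$ or a rejection when
$\theta>0$. Writing $\theta^\pm=\max\{\pm\theta,0\}$, we define the
{\em loss} of agent $t$ and the {\em total loss} by
\begin{align*}
  r_t=\EE[\theta^+-\theta a_t],\qquad R_T=\sum_{t=1}^Tr_t.
\end{align*}
The letters $c$ and $C$ denote positive constants that depend only on
the prior and the signal distributions, and that may change from line
to line.

\section{The speed of learning}

As a benchmark, suppose that agent $t$ sees $s_1,\ldots,s_t$. She can
then determine the sign of $\theta$ unless $|\theta|$ is of order
$1/\sqrt t$ or less, and so
\begin{align}
  \label{eq:benchmark}
  c/t\leq r_t\leq C/t.
\end{align}
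This standard fact is verified at the end of
Appendix~\ref{app:prelim}. The total loss in the benchmark is of order
$\log T$.

\subsection{The complete network}

When all past actions are observed, it takes exponentially more agents
to reach a given loss.

\begin{theorem}
  \label{thm:complete}
  In the complete network with Gaussian signals, for all $t\geq2$,
  \begin{align*}
    \frac{c}{\log t}\leq r_t\leq\frac{C}{\log t},
  \end{align*}
  and the probability that agent $t$ makes a mistake is between
  $c/\sqrt{\log t}$ and $C/\sqrt{\log t}$.
\end{theorem}

To see why, suppose that the history has located $\theta$ within
distance $d$ of zero. The posterior mean is then typically of order
$d$, but a signal $s$ moves it only by order $d^2s$. So the next agent
departs from the herd only if her signal is of order $1/d$. The largest
of $t$ Gaussian signals is of order $\sqrt{\log t}$, which gives
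$d\approx1/\sqrt{\log t}$ and a loss of order $d^2$.

\subsection{The optimal speed}

An obvious remedy is to isolate $n$ agents and let everyone else
observe them. The total loss is then of order $n+T/n$, which is at
best $\sqrt T$. Our main result, which we state as two theorems,
determines how much better one can do.

\begin{theorem}
  \label{thm:lower}
  For every observation structure and every $T\geq 2$,
  \begin{align*}
    R_T\geq c\log^2T.
  \end{align*}
\end{theorem}

\begin{theorem}
  \label{thm:upper}
  For every $T\geq2$ there is a network in which
  \begin{align*}
    r_t\leq\frac{C\log T}{t}\quad\text{for all }t\leq T.
  \end{align*}
  There is also a single infinite network in which $R_T\leq C\log^2T$
  for all $T\geq2$.
\end{theorem}

Behind Theorem~\ref{thm:lower} is a bound on the price of
information. A rational agent responds to her signal only to the
extent that she is unsure which action is right. As a result, each
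unit of information that actions reveal about $\theta$ versus
$-\theta$ costs, on average over states, a loss of order
$1/|\theta|$. Society needs about $\log(T\theta^2)$ such units, and
integrating over $\theta$ gives $\log^2T$. The same argument applies
to the two-state model of~\cite{hmt}.

\begin{proposition}
  \label{prop:two}
  Suppose instead that $\theta$ is uniform on $\{-1,+1\}$, and that
  signals are Gaussian. Under every observation structure, the expected
  number of mistakes among the first $T$ agents is at least $c\log T$.
\end{proposition}

The network of Theorem~\ref{thm:upper} is built in levels. Each level
ends with order $\log T$ {\em experts}, who are more accurate by a
constant factor than the experts of the level below. An expert gets her
information from a large group of {\em probes}. Each probe sees,
through intermediaries, two opinions from the level below. If these
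agree she copies them, at little cost. If they disagree we need her to
follow her signal.

This is delicate. By the calculation above, her posterior mean after a
disagreement must be of order $d^2$ rather than $d$. We make it exactly
zero, for one of the two kinds of disagreement, by isolating one of the
intermediaries with a small, well chosen probability. We must also keep
the experts from all agreeing too early. For this we make each of them
depend on few signals from lower levels, so that her fresh information
dominates. Each level then costs order $\log T$, and there are order
$\log T$ levels.

\subsection{Word of mouth}
\label{sec:wom}

We now describe a much simpler observation structure, with two integer
parameters $k$ and $m$. It begins with a {\em seed} of $m$
groups. Each group consists of $k$ isolated agents and one {\em
  founder}, who observes them. The founders form a pool, in which each
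has weight $1/m$.

Every later agent draws two members of the pool, independently and
according to the current weights. She sees their actions but not their
identities. After acting, the $n$th such agent joins the pool with
weight
\begin{align*}
  \eta_n=\frac{1}{\sqrt{m(m+n)}},
\end{align*}
and all other weights are multiplied by $1-\eta_n$. Roughly speaking,
agent $t$ asks two of the last $\sqrt{mt}$ people what they did.

\begin{theorem}
  \label{thm:wom}
  For every large enough $k$ there is a constant $C_k$ such that, if
  $T\geq2$ and $m\geq C_k\log^2T$, then under word of mouth
  \begin{align*}
    r_t\leq\frac{C_k\,m}{t}\quad\text{for all }t\leq T.
  \end{align*}
  In particular, for the smallest such $m$ the total loss is
  $O(\log^3T)$.
\end{theorem}

The prior and the signals matter only for how large $k$ and $m$ need to
be. The seed serves only to start the process: an agent who saw all of
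its signals would still have a loss of order $1/m$.

For intuition, suppose that agents copy when their two draws agree, and
otherwise adopt when their signal is above its median in state
$0$. Let $x$ be the weight of adopters in the pool, and measure time by
the number $g=\sum\eta_n$ of turnovers of the pool. Then, ignoring
noise,
\begin{align*}
  \frac{\dd x}{\dd g}\approx\lambda\,\theta\,x(1-x)
\end{align*}
for some $\lambda>0$. After $g$ turnovers only the states with
$|\theta|$ of order $1/g$ are unresolved, and so the loss is of order
$1/g^2\approx m/t$. The noise in $x$ has total variance at most
$\sum\eta_n^2\leq(\log T)/m$, which is too small to drive the pool to
the wrong consensus.

Rational agents need not behave in this way, and the main work is to
show that equilibrium play corrects itself. If disagreement were more
common in negative states than in positive ones, then agents who see it
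would lean toward rejection. This would move the region of disagreement
back toward zero, and would itself reduce the loss quickly. We use this
to bound the loss without solving for the equilibrium cutoffs.

\section{Conclusion}

With a continuum of states, a public history of actions aggregates
very little information. The best observation structure comes within a
logarithmic factor of public signals, and this factor cannot be
removed. Asking two recent predecessors does almost as well. In this
model, slow learning is mostly a consequence of who observes whom.

Our results determine orders of magnitude, and we do not know the
optimal constants. We also do not know whether word of mouth can attain
$\log^2T$, or whether it works with a seed of isolated agents
alone. Extending the results to more than two actions and to
multi-dimensional states is a natural next step.

\newpage
\appendix

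\section{Preliminaries}
\label{app:prelim}

We write $\EE[X;E]$ for the expectation of $X$ times the indicator of
$E$. We often use the fact that an agent's loss is at most the loss of
any other strategy available to her.

A {\em rule} is a measurable function $\varphi$ from signals to
$[0,1]$, which gives the probability of adoption. Its {\em curve} is
$p(\theta)=\EE_\theta[\varphi(s_t)]$. A {\em cutoff rule} is equal to
$0$ below some point of $[-\infty,\infty]$ and to $1$ above it. The
{\em median rule} is a cutoff rule with $p(0)=1/2$.

\begin{lem}
  \label{lem:rules}
  \leavevmode
  \begin{enumerate}
  \item[(a)] Every curve satisfies $|p'|,|p''|\leq C$,
    \begin{align*}
      |p(\theta)-p(\theta')|\leq C|\theta-\theta'|\,p(\theta')^{3/4},
      \quad\text{and}\quad \max p\leq C(\min p)^{3/4}.
    \end{align*}
    The same holds for $1-p$.
  \item[(b)] The curve of a cutoff rule is non-decreasing. For every
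    $\delta>0$ there is a $c_\delta>0$ such that, if also
    $\delta\leq p(0)\leq1-\delta$, then
    $|p(\theta)-p(0)|\geq c_\delta|\theta|$ for all $\theta$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) The derivatives are bounded by (R2). Let
  $\Lambda=f_\theta/f_{\theta'}$, $\Delta=|\theta-\theta'|\in(0,2]$ and
  $X=|\log\Lambda|/\Delta$. Take $q=9/\Delta$. By (R3), both
  $\EE_{\theta'}[\Lambda^q]$ and
  $\EE_{\theta'}[\Lambda^{-q}]=\EE_\theta[\Lambda^{-(q+1)}]$ are at
  most $C$, and so $\EE_{\theta'}[\ee^{9X}]\leq C$. Since
  $|\Lambda-1|\leq\Delta X\ee^{2X}$, it follows that
  $\EE_{\theta'}[(\Lambda-1)^4]\leq C\Delta^4$. H\"older's inequality,
  applied to
  $p(\theta)-p(\theta')=\EE_{\theta'}[\varphi\cdot(\Lambda-1)]$, gives
  the first displayed bound, which implies the second. Finally, $1-p$
  is the curve of $1-\varphi$.

  (b) Monotonicity follows from (R1). The score
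  $\ell=(\partial_\theta f_\theta)|_{\theta=0}/f_0$ is an almost sure
  limit of non-decreasing functions $(f_\theta/f_0-1)/\theta$. Under
  $\PP_0$ it has mean zero and is not almost surely zero. Let $\ell^*$
  be its quantile function. For a cutoff rule with $p(0)=u$,
  \begin{align*}
    p'(0)=\EE_0[\varphi\,\ell]=\int_{1-u}^1\ell^*(z)\,\dd z.
  \end{align*}
  This is a continuous function of $u$ that is positive on $(0,1)$, and
  so it is bounded away from zero on $[\delta,1-\delta]$. As
  $|p''|\leq C$, the claim holds in a neighborhood of $0$ that depends
  only on $\delta$. By monotonicity it holds on all of $[-1,1]$, with a
  smaller constant.
\end{proof}

An agent's {\em social belief} $\mu$ is the law of $\theta$ given her
observation. Put $\mu_\pm=\int\theta^\pm\,\dd\mu$. She adopts when
$\int\theta\,(f_\theta(s)/f_0(s))\,\dd\mu(\theta)>0$. By (R1) the
integrand is non-decreasing in $s$, and so she uses a cutoff rule. The
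next lemma says when she ignores her signal and when she uses it.

\begin{lem}
  \label{lem:optimal}
  Let $p$ be the curve of an agent with social belief $\mu$.
  \begin{enumerate}
  \item[(a)] $\max(1-p)\leq C(\mu_-/\mu_+)^3$ and
    $\max p\leq C(\mu_+/\mu_-)^3$.
  \item[(b)] Suppose that her observation consists of one or two
    actions, each with loss at most $\rho$. If these actions agree,
    then in every state she copies them with probability at least
    $1-C\rho^3$.
  \item[(c)] If $\mu_+=\mu_-$, or if she is isolated, then
    $c\leq p(\theta)\leq1-c$ and $|p(\theta)-p(0)|\geq c|\theta|$ for
    all $\theta$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) Let $u=1-p$. She does at least as well as by always adopting, so
  $\int\theta u\,\dd\mu\leq0$, and hence $\mu_+\min u\leq\mu_-\max u$. By
  Lemma~\ref{lem:rules},
  $\max u\leq C(\mu_-/\mu_+)^{3/4}(\max u)^{3/4}$. This gives the first
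  bound, and the second is symmetric.

  (b) Let $E$ be the event that the observed actions all equal
  $1$. Then $\EE[\theta^-;E]\leq\rho$ and
  $\EE[\theta^+;E]\geq\EE[\theta^+]-2\rho$. Apply (a) if
  $\rho\leq\EE[\theta^+]/4$; otherwise the claim is trivial. The case
  in which they all equal $0$ is symmetric.

  (c) If $\mu_+=\mu_-$ then a rule with curve $p$ earns
  $\int\theta(p(\theta)-p(0))\,\dd\mu$. By Lemma~\ref{lem:rules} this
  is at most $C\min\{p(0),1-p(0)\}^{3/4}\int\theta^2\,\dd\mu$, and for
  the median rule it is at least $c\int\theta^2\,\dd\mu$. So her rule
  has $c\leq p(0)\leq1-c$. For an isolated agent this holds by (R4). In
  both cases Lemma~\ref{lem:rules} gives the claim.
\end{proof}

In a network we apply part (b) conditionally on the set $B_t$. We next
record that the probability of an event cannot change quickly with the
state, unless the event depends on many signals.

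\begin{lem}
  \label{lem:few}
  Suppose that, for each value of $\omega$, the event $E$ is determined
  by a set of at most $N$ signals. Then for all $\theta,\theta'$ and
  all $q\geq2$,
  \begin{align*}
    \PP_\theta(E)\leq\PP_{\theta'}(E)^{1-1/q}\,
    \ee^{\kappa qN(\theta-\theta')^2}.
  \end{align*}
\end{lem}

\begin{proof}
  We have $\PP_\theta(E)=\EE_{\theta'}[\Lambda;E]$, where $\Lambda$ is
  the likelihood ratio of those signals. By (R3),
  $\EE_{\theta'}[\Lambda^q]\leq\ee^{\kappa q^2N(\theta-\theta')^2}$. Now
  apply H\"older's inequality.
\end{proof}

The last lemma concerns an agent who sees many independent actions.

\begin{lem}
  \label{lem:panel}
  For every $b\geq1$ there is an $\eps_b>0$ with the following
  property. Let $v\in(0,1]$ and $I=nv\geq1/\eps_b$. Consider an agent
  whose belief has density proportional to $w\pi$, where
  \begin{align}
    \label{eq:flat}
    \tfrac12\ee^{-\eps_bI\theta^2}\leq w(\theta)\leq2\ee^{\eps_bI\theta^2}.
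  \end{align}
  In addition to her signal, she then sees $n$ actions that are i.i.d.\
  given $\theta$. Their mean $p(\theta)$ is non-decreasing, and for all
  $\theta,\theta'$ it satisfies
  \begin{equation}
    \label{eq:panel}
    \begin{gathered}
      v/b\leq p(\theta)(1-p(\theta))\leq bv,\\
      |p(\theta)-p(\theta')|\leq bv|\theta-\theta'|,\qquad
      |p(\theta)-p(0)|\geq v|\theta|/b.
    \end{gathered}
  \end{equation}
  Then, with constants that may depend on $b$:
  \begin{enumerate}
  \item[(a)] The {\em counting test}, which adopts when more than
    $np(0)$ of the actions are adoptions, makes a mistake in state
    $\theta$ with probability at most $\ee^{-cI\theta^2}$.
  \item[(b)] The probability $Q(\theta)$ that she adopts is continuous
    and non-decreasing. For every $M$ there is a $c_M>0$ such that
    $c_M\leq Q(\theta)\leq1-c_M$ whenever $|\theta|\leq M/\sqrt I$.
  \end{enumerate}
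\end{lem}

\begin{proof}
  (a) A mistake requires the count to deviate from its mean, in a given
  direction, by at least $I|\theta|/b$. Its variance is at most $bI$,
  so the claim follows from Bernstein's inequality.

  (b) She adopts when $\int\theta\Lambda_\theta\,w\pi\,\dd\theta>0$,
  where $\Lambda_\theta$ is the likelihood ratio of her data between
  states $\theta$ and $0$. The integrand is non-decreasing in her
  signal and in each observed action. So $Q$ is non-decreasing, and it
  is continuous because the law of her data is continuous in total
  variation.

  Let $e(\theta)$ be her probability of a mistake. She does at least as
  well as the counting test, so for small $\eps_b$ we get
  $\int|\theta|\,e\,w\pi\,\dd\theta\leq C/I$. Let
  $\theta_1=M_0/\sqrt I$, and take $\eps_b\leq M_0^{-2}$, so that
  $\theta_1\leq1$. If $Q(\theta_1)<1/2$, then the interval
  $[0,\theta_1]$ contributes at least $cM_0^2/I$ to this integral. So
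  $Q(\theta_1)\geq1/2$ if $M_0$ is a large enough constant.

  By~\eqref{eq:panel} and (R3), the likelihood ratio of her data
  between $\theta_1$ and $\theta$ has second moment under $\PP_\theta$
  at most $\ee^{(b^3I+4\kappa)(\theta-\theta_1)^2}$. The
  Cauchy--Schwarz inequality gives
  \begin{align*}
    \tfrac14\leq Q(\theta_1)^2\leq Q(\theta)\,\ee^{CI(\theta-\theta_1)^2}.
  \end{align*}
  This is the lower bound on $Q$. The upper bound is symmetric.
\end{proof}

We can now verify~\eqref{eq:benchmark}. Applying the median rule to each
signal, and then the counting test, gives a loss of at most
$\int|\theta|\ee^{-ct\theta^2}\pi\,\dd\theta\leq C/t$. Conversely, agent
$t$ takes one of the two actions with probability at least $1/2$ in
state $0$. By Lemma~\ref{lem:few} she takes it with probability at least
$c$ whenever $|\theta|\leq1/\sqrt t$, and so $r_t\geq c/t$.

\section{The complete network}

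In this appendix signals are Gaussian, and $\phi$ and $\Phi$ are the
standard Normal density and distribution function. For a history $h$ of
actions let $w_h(\theta)=\PP_\theta(h)$. The next agent adopts when her
signal exceeds the unique $y$ such that
\begin{align}
  \label{eq:cutoff}
  \int\theta\,\ee^{\theta y/\sigma^2}\ee^{-\theta^2/2\sigma^2}
  w_h(\theta)\pi(\theta)\,\dd\theta=0.
\end{align}
Her action multiplies $w_h$ by $\Phi(\pm(\theta-y)/\sigma)$. Hence $w_h$
is positive and log-concave. The cutoff plays the role that the public
log-likelihood ratio plays in~\cite{hmt}, and it obeys a similar
recurrence.

\begin{lem}
  \label{lem:cutoff}
  After every history of length $t\geq2$, the cutoff satisfies
  $|y|\leq C\sqrt{\log t}$.
\end{lem}

\begin{proof}
  Suppose that an agent with cutoff $y$ adopts, and let $y'$ be the
  next cutoff. The function $\psi=\phi/\Phi$ is decreasing. Let
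  $\Delta=\sigma\psi((-1-y)/\sigma)$. On $[-1,1]$ the function
  $\Phi((\theta-y)/\sigma)$ is increasing, while
  $\ee^{-\theta\Delta/\sigma^2}\Phi((\theta-y)/\sigma)$ is
  non-increasing. Multiplying the integrand in~\eqref{eq:cutoff} by the
  first makes the integral positive, and multiplying by the second
  makes it non-positive. Thus $y-\Delta\leq y'\leq y$.

  We have $\psi(x)\leq1+|x|$ for $x\leq0$, and
  $\psi(x)\leq\ee^{-x^2/2}$ for $x\geq0$. So if $y\geq-1$ then
  $y'\geq-1-\sigma$, and if $y<-1$ then
  $\Delta\leq\sigma\ee^{-(|y|-1)^2/2\sigma^2}$. A rejection is
  symmetric, and so after either action
  \begin{align*}
    |y'|\leq\max\left\{1+\sigma,\ |y|+\sigma\ee^{-(|y|-1)^2/2\sigma^2}\right\}.
  \end{align*}
  The increment here is at most $\sigma$, and it is at most $\sigma/t$
  when $|y|\geq1+\sigma\sqrt{2\log t}$. Hence within $t$ steps $|y|$
  cannot exceed $C+\sigma\sqrt{2\log t}$.
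\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
  We begin with the upper bounds. Let $y=\sigma\sqrt{\log t}$ and
  $q=\Phi(-y/\sigma)\geq ct^{-2/3}$. An agent could copy her
  predecessor unless her signal exceeds $y$ in absolute value, and in
  that case follow its sign. Such a signal has the correct sign with
  probability at least $q$, and the wrong sign with probability
  $\Phi(-(y+|\theta|)/\sigma)\leq q\ee^{-y|\theta|/\sigma^2}$. Hence
  $r_{i+1}\leq(1-q)r_i+Cq/y^2$ for all $i$, and
  \begin{align*}
    r_t\leq\ee^{-q(t-1)}+C/y^2\leq C/\log t.
  \end{align*}
  For every $d>0$ the probability of a mistake is at most
  $\PP(|\theta|\leq d)+r_t/d$. Taking $d=1/\sqrt{\log t}$ bounds it by
  $C/\sqrt{\log t}$.

  For the lower bounds, use Lemma~\ref{lem:cutoff} to choose
  $d=c/\sqrt{\log t}\leq1$ such that the cutoff after every history of
  length $t$ lies in $[-\sigma^2/d,\sigma^2/d]$. Fix such a history
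  $h$, and let $u(\theta)=\ee^{-\theta/d}w_h(\theta)$, which is
  log-concave. The integral in~\eqref{eq:cutoff} is non-positive at
  $y=-\sigma^2/d$, and so
  \begin{align}
    \label{eq:tilt}
    \int_0^1\theta u\,\dd\theta\leq C\int_{-1}^0|\theta|u\,\dd\theta.
  \end{align}
  Let $A_+=\int_0^d\theta u\,\dd\theta$ and
  $A_-=\int_{-d}^0|\theta|u\,\dd\theta$. We claim that $A_+\leq CA_-$.

  We may assume that $A_+>\ee^2A_-$. There are $\theta_1\in[0,d]$ and
  $\theta_2\in[-d,0]$ with $u(\theta_1)\geq2A_+/d^2$ and
  $u(\theta_2)\leq2A_-/d^2$. The slope of $\log u$ between these points
  is at least $1/d$. By concavity,
  $u(-d-z)\leq(2A_-/d^2)\ee^{-z/d}$ for $0\leq z\leq1-d$, and
  therefore $\int_{-1}^{-d}|\theta|u\,\dd\theta\leq4A_-$. The claim now
  follows from~\eqref{eq:tilt}.

  On $[-d,d]$ the functions $u$ and $w_h$ differ by a factor of at most
  $\ee$. So
  $\int_0^d\theta w_h\,\dd\theta\leq C\int_{-d}^0|\theta|w_h\,\dd\theta$,
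  and the reverse inequality holds by a symmetric argument. The history
  $h$ determines $a_t$, which is a mistake on one of these two
  intervals. Since $\sum_hw_h=1$,
  \begin{align*}
    \EE\big[|\theta|;\ a_t\text{ is a mistake},\ |\theta|\leq d\big]
    \geq c\sum_h\int_{-d}^d|\theta|w_h\,\dd\theta=cd^2.
  \end{align*}
  Thus $r_t\geq cd^2$, and the probability of a mistake is at least
  $cd$.
\end{proof}

\section{A lower bound for all observation structures}

Let $K(\theta)$ be the Kullback--Leibler divergence of the law of
$(\omega,a_1,\ldots,a_T)$ in state $\theta$ from its law in state
$-\theta$. The following lemma does not use our assumptions on the
prior, beyond the absence of an atom at $0$.

\begin{lem}
  \label{lem:price}
  $\EE\left[K(\theta)/|\theta|\right]\leq CR_T$.
\end{lem}

\begin{proof}
  Fix an agent and an observation, with social belief $\mu$ and curve
  $p$. By symmetry we may assume that $\mu_-\leq\mu_+$. Her conditional
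  loss is $\int(\theta^+(1-p)+\theta^-p)\,\dd\mu$. One of $p$ and $1-p$
  has maximum at least $1/2$, and so by Lemma~\ref{lem:rules} it is at
  least $c$ everywhere. Hence her conditional loss is at least
  $c\mu_-$.

  Let $D(\theta)$ be the divergence of the law of her action in state
  $\theta$ from its law in state $-\theta$, given her observation. Let
  $u=\min\{p(-\theta),1-p(-\theta)\}$. If $u=0$ then $p$ is constant and
  $D(\theta)=0$. Otherwise we bound $D$ by the $\chi^2$ divergence, and
  apply Lemmas~\ref{lem:rules}(a) and~\ref{lem:optimal}(a):
  \begin{align*}
    D(\theta)\leq\frac{2(p(\theta)-p(-\theta))^2}{u}
    \leq C\theta^2u^{1/2}\leq C\theta^2\,\frac{\mu_-}{\mu_+}.
  \end{align*}
  Therefore
  \begin{align*}
    \int\frac{D(\theta)}{|\theta|}\,\dd\mu
    \leq C(\mu_++\mu_-)\frac{\mu_-}{\mu_+}\leq C\mu_-,
  \end{align*}
  which is at most $C$ times her conditional loss. Take expectations
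  over the observation and sum over the agents. By the chain rule for
  divergence, the left-hand sides add up to $\EE[K(\theta)/|\theta|]$.
\end{proof}

The Bretagnolle--Huber inequality~\cite{bh} states that
$P(E)+P'(E^c)\geq\frac12\ee^{-K}$ for every event $E$, where $K$ is the
divergence of $P$ from $P'$. So for $\theta>0$ and $t\leq T$,
\begin{align}
  \label{eq:bh}
  \PP_\theta(a_t=0)+\PP_{-\theta}(a_t=1)\geq\tfrac12\ee^{-K(\theta)}.
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  By~\eqref{eq:bh}, $R_T\geq cT\int_0^1\theta\ee^{-K(\theta)}\,\dd\theta$. We
  add this to the bound of Lemma~\ref{lem:price}, and use the inequality
  $K+z\ee^{-K}\geq\log z$, to get
  \begin{align*}
    R_T&\geq c\int_0^1\left(K(\theta)+T\theta^2\ee^{-K(\theta)}\right)\frac{\dd\theta}{\theta}\\
    &\geq c\int_{1/\sqrt T}^1\log(T\theta^2)\,\frac{\dd\theta}{\theta}
    =\frac c4\log^2T.\qedhere
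  \end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
  Here $R_T$ is the expected number of mistakes. By
  Lemma~\ref{lem:price} and~\eqref{eq:bh},
  $R_T\geq c\,(K(1)+T\ee^{-K(1)})\geq c\log T$.
\end{proof}

\section{An optimal network}

\subsection{The construction}

We choose a large integer $J$, and then an integer $n_0$ that is large
in terms of $J$. Neither depends on $T$. Until the final proof of this
appendix, the constants $c$ and $C$ do not depend on $J$ or $n_0$. Let
$n_j=J^{5j}n_0$, and let $j^*$ be the first $j$ with $n_j\geq T$.

The network has levels $j=0,\ldots,j^*$, which act in this order. Each
level consists of $L$ {\em modules}. A module of level $0$ has $n_0$
isolated agents, and one {\em expert} who observes them. A module of
level $j\geq1$ has the following members, in order.
\begin{itemize}
\item $J$ {\em scouts}. Each observes one uniformly random expert of
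  level $j-1$.
\item $J$ {\em relays}. Relay $i$ is isolated with probability
  $\gamma_j$, and otherwise observes scout $i$.
\item $n_j$ {\em probes}. Each observes scout $i$ and relay $i'$, for a
  uniformly random ordered pair $i\neq i'$.
\item One {\em expert}, who observes all the other members of the
  module.
\end{itemize}
All the random choices are independent.

Below we verify~\eqref{eq:panel} for the probes, with a constant $b$
that depends only on the prior and the signals. By
Lemma~\ref{lem:optimal}(c) we may assume that isolated agents
satisfy~\eqref{eq:panel} with the same $b$ and with $v=1$. Let
$4\delta\leq1/2$ be the constant $c_M$ of Lemma~\ref{lem:panel} for this
$b$ and for $M=1$. Let $\tau_j=(j+1)\ee^{-2\delta^2L}$, and let $L$ be
the smallest integer for which $\tau_{j^*}\leq1/n_{j^*}$. Then
$L=O(\log T)$.

By symmetry, the experts of level $j$ all have the same loss
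$\rho_j$. Let $x_j$ be the fraction of them who adopt. The next
proposition says that the experts are accurate, and yet are unlikely to
be nearly unanimous in a mistake.

\begin{proposition}
  \label{prop:levels}
  The probabilities $\gamma_j$ can be chosen so that for all
  $j\leq j^*$:
  \begin{enumerate}
  \item[(i)] $\rho_j\leq J^2/n_j$. If $j\geq1$, every agent of level $j$
    has loss at most $C\rho_{j-1}$.
  \item[(ii)] $\PP_\theta(x_j<\delta)\leq\tau_j$ for $\theta\geq0$, and
    $\PP_\theta(x_j>1-\delta)\leq\tau_j$ for $\theta\leq0$.
  \end{enumerate}
\end{proposition}

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:levels}]
  For $j=0$ we apply Lemma~\ref{lem:panel} with $w=1$. It gives
  $\rho_0\leq C/n_0$, and shows that each expert adopts with probability
  at least $4\delta$ when $\theta\geq0$, and at most $1-4\delta$ when
  $\theta\leq0$. Hoeffding's inequality then gives (ii).

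  Now assume the claims for level $j-1$, and write $\rho=\rho_{j-1}$. Then
  $\rho\leq J^7/n_j$. Also $\rho\leq J^2/n_0$, so $\rho$ is as small as
  we wish in terms of $J$. Each scout has loss at most $\rho$.

  \medskip
  {\em Step 1: balancing a disagreement.} Let $U$ and $V$ be the actions
  of scout $i$ and relay $i'\neq i$, and define
  \begin{align*}
    D_{10}(\gamma_j)=\EE[\theta U(1-V)],\qquad
    D_{01}(\gamma_j)=\EE[\theta(1-U)V].
  \end{align*}
  A relay knows whether she is isolated, so the strategies of scouts and
  relays do not depend on $\gamma_j$. Hence both functions are affine.

  When $\gamma_j=0$, a relay does at least as well as a scout. So
  $D_{10}(0)-D_{01}(0)=\EE[\theta U]-\EE[\theta V]\leq0$, and therefore
  $D_{10}(0)\leq0$ or $D_{01}(0)\geq0$. Both numbers are at most $2\rho$
  in absolute value, since in a disagreement one of the two actions is
  a mistake. When $\gamma_j=1$, writing $p_*$ for the curve of an
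  isolated agent,
  \begin{align*}
    D_{10}(1)&\geq\EE[\theta^+(1-p_*(\theta))]-\rho\geq c,\\
    D_{01}(1)&\leq-\EE[\theta^-p_*(\theta)]+\rho\leq-c.
  \end{align*}
  We can thus choose $\gamma_j\leq C\rho$ so that one of $D_{10}$ and
  $D_{01}$ vanishes.

  With this choice a relay has loss at most $C\rho$. Probes and experts
  can copy a scout, so the second part of (i) holds. By
  Lemma~\ref{lem:optimal}(b), each relay differs from her scout with
  probability at most $C\rho$, given the state and the earlier actions.

  Let $p_{uu'}$ be the curve of a probe who sees the actions
  $(u,u')$. By symmetry it does not depend on the pair $(i,i')$. By
  Lemma~\ref{lem:optimal}(b), $p_{00}$ and $1-p_{11}$ are at most
  $C\rho^3$. By our choice of $\gamma_j$, one of $p_{10}$ and $p_{01}$
  satisfies the conclusion of Lemma~\ref{lem:optimal}(c).

  \medskip
  {\em Step 2: mixed patterns.} We call the list of actions of the scouts
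  and relays of a module its {\em pattern}. A pattern is {\em faithful}
  if each relay agrees with her scout. It is {\em mixed} if it is
  faithful and the number $h$ of adopting scouts is neither $0$ nor $J$.

  Fix a mixed pattern, and let $F$ be the event that it occurs. Put
  \begin{align*}
    v=\frac{h(J-h)}{J(J-1)}\geq\frac1J,\qquad I=n_jv.
  \end{align*}
  Given $F$ and $\theta$, the probes' actions are i.i.d., with mean
  \begin{align*}
    p=v_{11}\,p_{11}+v\,(p_{10}+p_{01})+v_{00}\,p_{00},
  \end{align*}
  where $v_{11}\leq h/J$ and $v_{00}\leq(J-h)/J$ are the probabilities
  of seeing the two kinds of agreement. This function is
  non-decreasing. The balanced disagreement alone shows that $p$ and
  $1-p$ are at least $cv$, and that
  $|p(\theta)-p(0)|\geq cv|\theta|$. Since
  $\min\{v_{11},v_{00}\}\leq2v$, we have
  $\min\{p,1-p\}\leq4v+C\rho^3\leq5v$. By Lemma~\ref{lem:rules}(a), $p$
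  has Lipschitz constant at most $Cv+C\rho^{9/4}\leq
  Cv$. Thus~\eqref{eq:panel} holds.

  We next check~\eqref{eq:flat} for
  $w(\theta)=\PP_\theta(F)/\PP_0(F)$. By (ii), in state $0$ we have
  $x_{j-1}\in[\delta,1-\delta]$ with probability at least $1/2$. Given
  any such outcome of level $j-1$, the $J$ pairs of a scout and her
  relay are independent, and each pair agrees on either prescribed
  action with probability at least $\delta/2$. So
  \begin{align}
    \label{eq:pattern}
    \PP_0(F)\geq\tfrac12(\delta/2)^J.
  \end{align}
  Given the realized network, an expert of level $i$ depends on at most
  $N_i$ signals, where $N_0=n_0+1$ and $N_i=JN_{i-1}+2J+n_i+1$. By
  induction $N_i\leq2n_i$. So $F$ depends on at most
  $4Jn_{j-1}\leq4I/J^3$ signals. Applying Lemma~\ref{lem:few} in both
  directions, with $q=J^2$, gives
  \begin{align*}
    \PP_0(F)^{1/(J^2-1)}\,\ee^{-8\kappa I\theta^2/J}\leq w(\theta)
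    \leq\PP_0(F)^{-1/J^2}\,\ee^{4\kappa I\theta^2/J}.
  \end{align*}
  By~\eqref{eq:pattern}, this implies~\eqref{eq:flat} for large $J$.

  Lemma~\ref{lem:panel} now applies. Given a mixed pattern, the expert
  adopts with probability at least $4\delta$ in every state
  $\theta\geq0$, and the counting test makes a mistake with probability
  at most $\ee^{-cn_j\theta^2/J}$.

  \medskip
  {\em Step 3: unanimous patterns.} Given the pattern in which all
  scouts and relays adopt, all probes adopt except with probability
  $Cn_j\rho^3\leq CJ^7\rho^2$. Let $E$ be the event that everyone the
  expert observes adopts. Then $\EE[\theta^-;E]\leq\rho$, and
  \begin{align*}
    \EE[\theta^+;E]\geq\EE[\theta^+]-CJ\rho-CJ^7\rho^2\geq c.
  \end{align*}
  By Lemma~\ref{lem:optimal}(a), on $E$ the expert adopts except with
  probability $C\rho^3$. So given this pattern she adopts with
  probability at least $1/2\geq4\delta$, in every state.

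  \medskip
  {\em Step 4: proof of (ii).} Fix $\theta\geq0$, and condition on an
  outcome of the earlier levels with $x_{j-1}\geq\delta$. The modules of
  level $j$ are then independent, and each scout adopts, independently,
  with probability at least $\delta/2$. So the pattern is faithful and
  contains an adoption with probability at least
  $1-(1-\delta/2)^J-CJ\rho\geq1/2$. Given $\theta$ and the pattern, the
  expert's action is independent of the earlier levels. By Steps 2 and
  3, she therefore adopts with probability at least $2\delta$. By
  Hoeffding's inequality,
  \begin{align*}
    \PP_\theta(x_j<\delta)\leq\tau_{j-1}+\ee^{-2\delta^2L}=\tau_j.
  \end{align*}
  The case $\theta\leq0$ is symmetric.

  \medskip
  {\em Step 5: proof of (i).} The expert could copy the scouts when they
  are unanimous, use the counting test when the pattern is mixed, and
  reject otherwise. We bound the loss from each of these cases.

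  Let $e$ be the probability that a scout makes a mistake, given
  $\theta$ and the outcome of level $j-1$. By (ii) for that level,
  $e\leq1-\delta/2$ except with probability $\tau_{j-1}$. So the first
  case contributes
  \begin{align*}
    \EE[|\theta|e^J]\leq(1-\delta/2)^{J-1}\rho+\tau_{j-1}.
  \end{align*}
  By Step 2, the second case contributes at most $CJ/n_j$. In the third
  case some scout makes a mistake and some relay differs from her scout,
  which contributes at most $J\rho\cdot CJ\rho$. Since
  $n_j\rho\leq J^7$,
  \begin{align*}
    n_j\rho_j\leq(1-\delta/2)^{J-1}J^7+1+CJ+CJ^9\rho.
  \end{align*}
  This is at most $J^2$ if $J$, and then $n_0$, are large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  We now allow constants to depend on $J$ and $n_0$. The network above
  has at least $T$ agents, and we keep the first $T$. If agent $t$
  belongs to level $j$ then $t\leq CLn_j$. Her loss is at most $C/n_j$:
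  this is trivial for $j=0$, and otherwise follows from
  Proposition~\ref{prop:levels}. Hence $r_t\leq CL/t\leq C(\log T)/t$,
  and the total loss is at most $C\log^2T$.

  For the infinite network, place independent networks of this kind one
  after another, with sizes $T_i=2^{2^i}$ for $i=0,1,\ldots$. The total
  loss in blocks $0$ through $i$ is at most $C4^i$. If agent $T\geq2$
  belongs to block $i$, then $\log T\geq c2^i$, and the claim follows.
\end{proof}

\section{Word of mouth}

In this appendix we prove Theorem~\ref{thm:wom}. We choose a large
constant $A$, then any $k$ that is large in terms of $A$, and finally
$C_k$. The constants $c$ and $C$ do not depend on $A$, $k$, $m$ or $T$.

\subsection{The improvement principle}

We number the agents after the seed by $n=1,\ldots,T$, and write $a_n$
for their actions. Let $x_n$ be the weight of adopters in the pool after
agent $n$ joins it, so that
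\begin{align*}
  x_n=x_{n-1}+\eta_n(a_n-x_{n-1}).
\end{align*}
Define
\begin{align*}
  g_n=\sqrt k+\sum_{i\leq n}\eta_i,\qquad
  \eps=(\sqrt k+2\sqrt T)^{-2}.
\end{align*}
For $m\geq2$ and $n\leq T$ we have
\begin{align}
  \label{eq:clock}
  \frac{m+n}{m}\leq g_n^2\leq\frac1\eps,\qquad \eta_n\leq\frac1m,\qquad
  \sum_{i\leq T}\eta_i^2\leq\frac{\log T}{m}.
\end{align}

Let $\rho_n=\EE[\theta^+-\theta x_n]$ be the loss of an action drawn from
the pool, and let $W_n(\theta)=\EE_\theta[x_n(1-x_n)]$. Agent $n+1$ could
copy her draws when they agree, and otherwise use a rule with curve
$p$. She would then adopt with probability $x_n+x_n(1-x_n)(2p-1)$, and
her loss would be $\rho_n-\int\theta(2p-1)W_n\pi\,\dd\theta$. Trying the
median rule and the two constant rules, we see that her loss is at most
$\rho_n-G_n$, where
\begin{align*}
  G_n=\max\left\{c\int\theta^2W_n\,\dd\theta,\
  \left|\int\theta W_n\pi\,\dd\theta\right|\right\}.
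\end{align*}
Therefore
\begin{align}
  \label{eq:improve}
  \rho_{n+1}\leq\rho_n-\eta_{n+1}G_n.
\end{align}

Let $Q(\theta)$ be the probability that a founder
adopts. Lemma~\ref{lem:panel} applies to the founders with $w=1$, $v=1$
and $I=k$. In particular $\rho_n\leq\rho_0\leq C/k$. Let $p_{n,j}$ be the
curve of agent $n$ when $j$ of her two draws are adoptions. By
Lemma~\ref{lem:optimal}(b), in every state,
\begin{align}
  \label{eq:copy}
  p_{n,0}\leq C\rho_{n-1}\quad\text{and}\quad1-p_{n,2}\leq C\rho_{n-1}.
\end{align}

\subsection{The evolution of the pool}

Let $z_n=\logit x_n$, where $\logit x=\log(x/(1-x))\in[-\infty,\infty]$. We
compare $z_n$ with the deterministic function
\begin{align*}
  \zeta_n(\theta)=\logit Q(\theta)+\alpha_n+\beta_n\theta,
\end{align*}
where
\begin{align*}
  \alpha_n=\sum_{i\leq n}\eta_i(2p_{i,1}(0)-1),\qquad
  \beta_n=\sum_{i\leq n}2\eta_i\,p_{i,1}'(0).
\end{align*}
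Note that $0\leq\beta_n\leq Cg_n$, and that $\zeta_n$ is continuous and
non-decreasing. We take $k\geq4A^2$, so that $A/g_n\leq1/2$. By
Lemma~\ref{lem:panel}(b) there is a $B$, which depends on $A$ but not on
$k$, $m$ or $n$, such that
\begin{align}
  \label{eq:B}
  |\logit Q(\theta)|+\beta_n|\theta|\leq B-1
  \quad\text{whenever }|\theta|\leq A/g_n.
\end{align}

\begin{lem}
  \label{lem:track}
  Let $k$, and then $C_k$, be large enough. Suppose that $n\leq T$, and
  that $\rho_i\leq A/g_i^2$ and $|\alpha_i|\leq B$ for all $i\leq n$. Then
  for every $\vartheta$ with $|\vartheta|\leq A/g_n$,
  \begin{align*}
    \PP_\theta\big(z_n<\zeta_n(\vartheta)-1\big)&\leq\eps
    \quad\text{for all }\theta\geq\vartheta,\\
    \PP_\theta\big(z_n>\zeta_n(\vartheta)+1\big)&\leq\eps
    \quad\text{for all }\theta\leq\vartheta.
  \end{align*}
\end{lem}

\begin{proof}
  We prove the first bound; the second is symmetric. In this proof $c'$
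  and $C'$ are constants that may also depend on $A$. Fix
  $\theta\geq\vartheta$, and let $Y_i=\zeta_i(\vartheta)-z_i$. By~\eqref{eq:B},
  $|\zeta_i(\vartheta)|\leq2B$ for all $i\leq n$. The founders are
  independent and $Q(\theta)\geq Q(\vartheta)$, so Hoeffding's inequality
  gives $\PP_\theta(Y_0>1/4)\leq\ee^{-c'm}$.

  Call step $i$ {\em active} if $0\leq Y_{i-1}\leq1$. In an active step
  $|z_{i-1}|\leq2B+1$, and so for large $m$ Taylor's theorem gives
  \begin{align*}
    z_i-z_{i-1}\geq\eta_iX_i-C'\eta_i^2,\qquad
    X_i=\frac{a_i-x_{i-1}}{x_{i-1}(1-x_{i-1})},
  \end{align*}
  with $|X_i|\leq C'$. Given the earlier actions, the mean of $X_i$ is
  \begin{align*}
    \bar X_i=2p_{i,1}(\theta)-1-\ee^{z_{i-1}}(1-p_{i,2}(\theta))
    +\ee^{-z_{i-1}}p_{i,0}(\theta).
  \end{align*}
  Using $p_{i,1}(\theta)\geq p_{i,1}(\vartheta)$, Lemma~\ref{lem:rules}
  and~\eqref{eq:copy},
  \begin{align*}
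    \bar X_i\geq2p_{i,1}(0)-1+2p_{i,1}'(0)\vartheta-C\vartheta^2-C'\rho_{i-1}.
  \end{align*}
  Let $\xi_i=\eta_i(\bar X_i-X_i)$ in active steps, and $\xi_i=0$
  otherwise. We have shown that in an active step
  \begin{align*}
    Y_i-Y_{i-1}\leq\xi_i+e_i,\qquad
    e_i=C'(\eta_i\vartheta^2+\eta_i\rho_{i-1}+\eta_i^2).
  \end{align*}

  Since $\eta_i/g_{i-1}^2\leq2(1/g_{i-1}-1/g_i)$, we have
  \begin{align*}
    \sum_{i\leq n}e_i\leq C'\left(\frac{A^2}{\sqrt k}+\frac{2A}{\sqrt k}
    +\frac{\log T}{m}\right)\leq\frac18.
  \end{align*}
  The $\xi_i$ are martingale differences with $|\xi_i|\leq C'\eta_i$. By
  the maximal form of Azuma's inequality and~\eqref{eq:clock}, all of
  their partial sums lie in $[-1/8,1/8]$, except with probability
  $2\ee^{-c'm/\log T}$. As $m\geq C_k\log^2T$, the two exceptional
  probabilities add up to at most $\eps$.

  Suppose that neither exception occurs, and yet $Y_n>1$. Let $j$ be the
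  first time with $Y_j>1$, and let $i<j$ be the last earlier time with
  $Y_i\leq1/4$. In one step $x$ changes by at most $1/m$, and
  $\zeta(\vartheta)$, which stays in $[-2B,2B]$, changes by at most
  $C/m$. So $Y_{i+1}\leq1/2$. The steps $i+2,\ldots,j$ are all active,
  and hence $Y_j\leq1/2+1/4+1/8<1$. This is a contradiction.
\end{proof}

\subsection{Self-correction}

\begin{proposition}
  \label{prop:wom}
  For all $n\leq T$ we have $\rho_n\leq A/g_n^2$ and $|\alpha_n|\leq B$.
\end{proposition}

\begin{proof}
  The claim holds for $n=0$ if $A$ is large. Assume that it holds up to
  some $n<T$, so that Lemma~\ref{lem:track} applies. Write $g=g_n$,
  $W=W_n$ and $\zeta=\zeta_n$.

  \medskip
  {\em Step 1: the pool is divided in some state near zero.} Suppose that
  $-A/g\leq\vartheta\leq0$ and $\zeta(\vartheta)\geq0$. By
  Lemma~\ref{lem:track}, $\EE_\theta[x_n]\geq1/8$ for all
  $\theta\in[\vartheta,0]$, and so $\rho_n\geq c\vartheta^2$. The same
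  conclusion holds if $0\leq\vartheta\leq A/g$ and
  $\zeta(\vartheta)\leq0$. Since $\rho_n\leq A/g^2$ and $A$ is large, it
  follows that $\zeta(-A/g)<0<\zeta(A/g)$. So $\zeta$ has a zero
  $\theta^*\in(-A/g,A/g)$, and
  \begin{align}
    \label{eq:zero}
    |\theta^*|\leq C\sqrt{\rho_n}\leq C/\sqrt k.
  \end{align}
  Evaluating~\eqref{eq:B} at $\theta^*$ gives $|\alpha_n|\leq B-1$, and
  hence $|\alpha_{n+1}|\leq B$.

  It remains to bound $\rho_{n+1}$. If $\rho_n\leq A/(2g^2)$ we are done,
  because $g_{n+1}^2\leq2g^2$. If $G_n\geq2A/g^3$ we are also done,
  because by~\eqref{eq:improve} and convexity
  \begin{align*}
    \rho_{n+1}\leq\frac{A}{g^2}-\frac{2A\eta_{n+1}}{g^3}\leq\frac{A}{g_{n+1}^2}.
  \end{align*}
  So assume that $\rho_n>A/(2g^2)$ and $G_n<2A/g^3$. We will derive a
  contradiction. By the definition of $G_n$,
  \begin{align}
    \label{eq:second}
    \int\theta^2W\,\dd\theta\leq CA/g^3.
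  \end{align}
  By symmetry we may assume that $\theta^*\leq0$.

  \medskip
  {\em Step 2: the zero is far from the origin.} By Lemma~\ref{lem:track}
  with $\vartheta=\theta^*$, in every state $\theta\geq0$ we have
  $x_n\geq1/4$ except with probability $\eps$. So
  $\EE_\theta[1-x_n]\leq4W(\theta)+\eps$. Likewise,
  $\EE_\theta[x_n]\leq4W(\theta)+\eps$ for $\theta\leq\theta^*$. Hence
  \begin{align*}
    \rho_n\leq C|\theta^*|^2+C\int|\theta|W\,\dd\theta+\eps.
  \end{align*}
  Splitting the integral at $|\theta|=A^{1/3}/g$ and
  using~\eqref{eq:second} shows that it is at most $CA^{2/3}/g^2$. Since
  $\rho_n>A/(2g^2)$ and $\eps\leq1/g^2$, for large $A$ we obtain
  \begin{align}
    \label{eq:far}
    |\theta^*|\geq c\sqrt A/g.
  \end{align}

  \medskip
  {\em Step 3: disagreement is common in negative states.} Let
  $h=\min\{|\theta^*|/2,1/\beta_n\}$. By~\eqref{eq:zero} and
  Lemma~\ref{lem:panel}(b), $|\logit Q|\leq C$ on $[\theta^*,0]$, with a
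  constant that does not depend on $A$. So $0\leq\zeta\leq C$ on
  $[\theta^*,\theta^*+h]$. By Lemma~\ref{lem:track} with
  $\vartheta=\theta$, we have $W\geq c$ on this interval. Then
  \eqref{eq:second} and~\eqref{eq:far} give $h\leq C/g$.

  For large $A$, \eqref{eq:far} now rules out $h=|\theta^*|/2$. Therefore
  $h=1/\beta_n$, and $\beta_n\geq cg$. Since also $\beta_n\leq Cg$, we have
  $h\geq c/g$, and so
  \begin{align}
    \label{eq:negative}
    \int_{-1}^0|\theta|W\pi\,\dd\theta\geq c|\theta^*|h\geq c\sqrt A/g^2.
  \end{align}

  \medskip
  {\em Step 4: disagreement is rare in positive states.} For
  $0\leq\theta\leq A/g$, the monotonicity of $Q$ gives
  $\zeta(\theta)\geq\beta_n(\theta-\theta^*)\geq cg\theta$. By
  Lemma~\ref{lem:track}, $W(\theta)\leq\ee^{1-cg\theta}+\eps$ in this
  range. For $\theta>A/g$ we use $\theta\leq(g/A)\theta^2$
  and~\eqref{eq:second}. Together these give
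  \begin{align*}
    \int_0^1\theta W\pi\,\dd\theta\leq C/g^2.
  \end{align*}
  Combining this with~\eqref{eq:negative}, for large $A$ we get
  \begin{align*}
    G_n\geq\left|\int\theta W\pi\,\dd\theta\right|
    \geq\frac{c\sqrt A-C}{g^2}\geq\frac1{g^2}\geq\frac{2A}{g^3},
  \end{align*}
  where the last inequality holds because $g\geq\sqrt k\geq2A$. This
  contradicts our assumption on $G_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wom}]
  If agent $t$ belongs to the seed then $t\leq(k+1)m$, and so
  $r_t\leq1\leq(k+1)m/t$. Otherwise $t=(k+1)m+n$ for some $n\geq1$. She
  can copy one of her draws, so by Proposition~\ref{prop:wom}
  and~\eqref{eq:clock},
  \begin{align*}
    r_t\leq\rho_{n-1}\leq\frac{Am}{m+n-1}\leq\frac{(k+2)Am}{t}.
  \end{align*}
  Summing over $t\leq T$ gives $R_T=O(m\log T)$.
\end{proof}

\end{document}
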